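\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title{\bf Asymptotic Behavior of the Adversarial Training Estimator for All Perturbation Magnitudes and in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xie and Huo derived the asymptotic distribution of the $\ell_\infty$-perturbed adversarial training estimator for a smooth loss, a fixed dimension $d$, and a perturbation magnitude $\delta=\eta/n^\gamma$. We remove these three restrictions. In fixed dimension, we obtain the root-$n$ distribution for convex losses and for every sequence of magnitudes, vanishing or not, without differentiability assumptions. In linear and logistic regression, we prove a non-asymptotic expansion whose remainder depends on $d$ only through an effective sparsity, and we show that both terms of the remainder are sharp up to logarithms. In particular, for fixed $\delta>0$ the Gaussian approximation holds with $d$ exponential in $n$, although the true parameter need not be sparse. We also determine when adversarial training selects the true variables. Contrary to an earlier claim, it can do so consistently for every $\gamma<1/2$.
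\end{abstract}

\section{Introduction}
Adversarial training fits a model to the least favorable perturbation of each input \citep{goodfellow,madry}. For a linear predictor and $\ell_\infty$-perturbation of magnitude $\delta$, the estimator is
\begin{equation}\label{est}
\beta^n\in\argmin_{\beta\in\R^d}\Pn m_\delta(\beta),\qquad m_\delta(\beta)=\max_{\|\Delta\|_\infty\le\delta}L(\langle X+\Delta,\beta\rangle,Y),
\end{equation}
where $L(\cdot,y):\R\to\R$ is convex and $\Pn$ averages over $n$ independent copies of $(X,Y)$.

The main theorem of \citet[Theorem 3.5]{xh} gives the limit of $n^{\min\{1/2,\gamma\}}(\beta^n-\beta^*)$, where $\beta^*$ is the true parameter and $\delta=\eta/n^\gamma$ with $\gamma>0$. It assumes that $d$ is fixed, that $L''$ is uniformly continuous, that $L'$ is almost surely nonzero at $\beta^*$, and that $\beta^*\neq0$. For $\gamma<1/2$ the limit is a constant, which describes the bias but not the sampling error. A fixed $\delta$, the choice that protects against attacks of a given size, is not covered. Neither is a growing dimension.

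In this paper, we center the estimator at the minimizer $\beta_\delta$ of the population adversarial risk. We show that $\beta^n$ is within $o_p(n^{-1/2})$ of the minimizer of that risk tilted by one random linear term. In fixed dimension this holds for all magnitudes and needs no smoothness (Theorem \ref{main}). When the risk is smooth, the tilted problem reduces to an explicit LASSO with Gaussian data (Theorem \ref{lasso}). We also extend the limit of Xie and Huo to all $\delta_n\to0$. A new term appears there when $L'$ can vanish (Theorem \ref{vanish}).

We then let the dimension grow in linear and logistic regression. Once $\delta\gtrsim\sqrt{\log(dn)/n}$, the role of $d$ is taken by the effective sparsity $k=1+\sum_j\min\{1,(\beta_j^*/\delta)^2\}$. With $\kappa=k\log n/n$, the remainder of the expansion is $O(\kappa)$ in logistic regression and $O(\kappa+\delta\|\beta_\delta\|_1\kappa^{3/4})$ in linear regression (Theorem \ref{hd}). The Gaussian LASSO approximation follows (Theorem \ref{hdgauss}). Neither term of the remainder can be improved by more than logarithmic factors (Proposition \ref{sharp}).

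Finally, we settle variable selection in two settings: through an irrepresentable condition in fixed dimension (Proposition \ref{select}), and through an exact threshold for $\delta$ under a high-dimensional Gaussian design (Proposition \ref{threshold}).

\subsection{Related Work}
The closest work is \citet{xh}, whose argument adapts \citet{knight}. \citet{xie26} gives analogous limits for precision matrices. In high-dimensional linear regression, \citet{ribeiro}, \citet{xh24} and \citet{stefansson} bound the prediction error of \eqref{est} but do not derive its distribution. \citet{javanmard22} and \citet{taheri} compute limiting accuracies when $d$ is proportional to $n$. \citet{xing} give a Bahadur representation for a two-stage estimator under $\ell_2$-perturbation, and \citet{kim} prove central limit theorems for the adversarial risk. \citet{blanchet} treat finite-order Wasserstein balls with shrinking radius.

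Approximating an estimator by a tilted population problem is a classical idea in stochastic programming \citep{king,shapiro93,duchi}. Our convexity arguments follow \citet{hjort}; see also \citet{brunel}. The versions of these results known to us need a differentiable loss or a second-order expansion of the risk. Theorem \ref{main} needs neither, because it exploits the sign of the remainder.

High-dimensional expansions of penalized estimators are due to \citet{javanmard18} and \citet{bellec}, who treat smooth losses with an additive penalty. In \eqref{est} the $\ell_1$-norm sits inside the loss, and the worst-case squared loss has a kink. From the LASSO literature we borrow the method of counting selected variables through the optimality conditions \citep{bickel,belloni}, the irrepresentable condition \citep{zhao,zou}, and the primal-dual witness \citep{wainwright}.

\subsection{Notations and Definitions}
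$\|\cdot\|$ is the Euclidean or operator norm, $x_I$ is a subvector, and $\A=\supp\beta^*$. Derivatives $L',L''$ and subdifferentials $\partial L$ refer to the first argument. $\|\cdot\|_{\psi_2}$ and $\|\cdot\|_{\psi_1}$ are the sub-Gaussian and sub-exponential norms. For random vectors, $d_{\rm BL}(U,V)$ is the supremum of $|\E f(U)-\E f(V)|$ over $1$-Lipschitz functions with $|f|\le1$. Positive constants $c,C$ may change from line to line, and $a\lesssim b$ means $a\le Cb$. Statement numbers from \citet{xh} refer to the arXiv version.

\subsection{Organization of this Paper}
Section \ref{secreg} decomposes the adversarial objective. Section \ref{secfixed} treats fixed dimension, and Section \ref{sechd} treats high dimensions. Section \ref{secdis} lists what remains open. The proofs are in the Appendix.

\section{Regularization Effect of Adversarial Training}\label{secreg}
This section replaces the small-$\delta$ expansion of the adversarial objective by an exact identity. For $t\ge0$ put
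\[
M(\beta,t)=\max_{s=\pm1}L(\langle X,\beta\rangle+st,Y),\qquad R(\beta,t)=\E M(\beta,t).
\]
Both functions are jointly convex and nondecreasing in $t$. We have $m_\delta(\beta)=M(\beta,\delta\|\beta\|_1)$ \citep[Theorem 4]{ribeiro}. Let $\beta_\delta$ minimize $F_\delta(\beta)=\E m_\delta(\beta)$, and write $t_\delta=\delta\|\beta_\delta\|_1$ and $\vartheta_\delta=(\beta_\delta,t_\delta)$. Derivatives at $t=0$ are one-sided.

\begin{proposition}[Regularization Effect]\label{reg}
Suppose $m_\delta(\beta)$ is integrable for $\beta$ near $\beta_\delta$.

(a) There is a measurable $g_\delta\in\partial m_\delta(\beta_\delta)$ with $\E g_\delta=0$. With $\xi_n=\Pn g_\delta$ and $\rho(v)=m_\delta(\beta_\delta+v)-m_\delta(\beta_\delta)-g_\delta^\top v\ge0$,
\begin{equation}\label{decomp}
\Pn m_\delta(\beta_\delta+v)-\Pn m_\delta(\beta_\delta)=F_\delta(\beta_\delta+v)-F_\delta(\beta_\delta)+\xi_n^\top v+(\Pn-\E)\rho(v).
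\end{equation}

(b) Suppose $L(\cdot,y)$ is differentiable and $R$ is differentiable at $\vartheta_\delta$. Let $s$ be a maximizing sign in $M(\vartheta_\delta)$, and put $\psi=L'(\langle X,\beta_\delta\rangle+st_\delta,Y)$ and $r_\delta=\E|\psi|$. Then there is $z\in\partial\|\beta_\delta\|_1$ such that
\begin{equation}\label{foc}
\nabla R(\vartheta_\delta)=(\E[\psi X],r_\delta)=r_\delta(-\delta z,1),
\end{equation}
and we may take $g_\delta=\psi X+\delta|\psi|z$. Moreover, $\delta^2r_\delta^2\|z\|^2\le\|\E XX^\top\|\,\E\psi^2$.
\end{proposition}

We call $g_\delta$ the adversarial score, put $\Sigma_\delta=\Cov(g_\delta)$, and use the choice in (b) whenever it is available. Dropping the last term of \eqref{decomp} leads to the tilted solution
\begin{equation}\label{tilt}
b_\delta(\xi)=\argmin_\beta\{F_\delta(\beta)+\xi^\top\beta\}.
\end{equation}

Two features of the proposition drive the paper. First, $\rho$ is nonnegative, so its variance is small wherever its mean is small. This will replace smoothness. Second, $|z_j|=1$ on the support of $\beta_\delta$. The last inequality therefore bounds the size of this support by $O(\delta^{-2})$, whatever $d$ and $\beta^*$ are.

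\section{Asymptotic Behavior in Fixed Dimension}\label{secfixed}
In this section $d$ and the law of $(X,Y)$ are fixed, and $\delta_n\to\delta_0\in[0,\infty)$.

\begin{assumption}\label{afixed}
$F_{\delta_0}$ has a minimizer, and there are a closed ball $U$ centered at it and $\epsilon,\mu>0$ such that:
\begin{enumerate}
\item[(i)] $\E|L(\langle X,\beta_{\delta_0}\rangle,Y)|<\infty$ and $\E\Lambda^2<\infty$, where
\[
\Lambda=(1+\|X\|)\sup\{|p|:p\in\partial L(\langle X+\Delta,\beta\rangle,Y),\ \beta\in U,\ \|\Delta\|_\infty\le\delta_0+\epsilon\};
\]
\item[(ii)] $F_\delta$ is $\mu$-strongly convex on $U$ for all $\delta\ge0$ with $|\delta-\delta_0|\le\epsilon$.
\end{enumerate}
\end{assumption}

Under this assumption the minimum in \eqref{tilt} is taken over $U$. This makes no difference for small $\xi$.

\begin{proposition}\label{verify}
(a) If $\delta_0=0$, $L(\cdot,y)$ is twice continuously differentiable, and $H=\E[L''(\langle X,\beta^*\rangle,Y)XX^\top]$ is positive definite at the minimizer $\beta^*$ of $F_0$, then (i) implies (ii) after shrinking $U$ and $\epsilon$.

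(b) Let $\E XX^\top$ be positive definite. Assumption \ref{afixed} holds at every $\delta_0\ge0$ in linear regression with Gaussian noise if $\E\|X\|^4<\infty$, in logistic regression if $\E\|X\|^2<\infty$, and in Poisson regression if $\E e^{a\|X\|}<\infty$ for all $a$. In the first two models, $R$ is twice continuously differentiable with $\nabla^2R\succ0$ and $\partial_tR>0$.
\end{proposition}

\begin{theorem}[Asymptotic Behavior for All Magnitudes]\label{main}
Under Assumption \ref{afixed}, minimizers in \eqref{est} with $\delta=\delta_n$ exist with probability tending to one, and every choice satisfies
\[
\sqrt n\,\|\beta^n-b_{\delta_n}(\xi_n)\|\to_p0 .
\]
Consequently, with $G_n\sim\mathcal N(0,\Sigma_{\delta_n})$,
\begin{equation}\label{bl}
d_{\rm BL}\Big(\sqrt n(\beta^n-\beta_{\delta_n}),\ \sqrt n\big(b_{\delta_n}(G_n/\sqrt n)-\beta_{\delta_n}\big)\Big)\to0 .
\end{equation}
\end{theorem}

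\begin{remark}
The loss may have kinks carrying positive probability, $\beta_\delta$ may be zero, and the model may be misspecified. The proof applies to perturbations in any norm. Since the sequence $\delta_n$ is arbitrary, the convergence is uniform over compact sets of magnitudes on which the assumption holds. In the three models of Proposition \ref{verify}(b) it is uniform over $[0,\infty)$. Indeed, beyond a fixed magnitude all the solutions in the theorem are zero with probability tending to one.
\end{remark}

When $R$ is smooth, the approximating law is explicit. Define $Q_\delta$ by
\[
v^\top Q_\delta v=(v,\delta z^\top v)^\top\,\nabla^2R(\vartheta_\delta)\,(v,\delta z^\top v),
\]
and define the LASSO solution
\begin{equation}\label{bcirc}
b^\circ_\delta(\xi)=\argmin_\beta\Big\{\tfrac12(\beta-\beta_\delta)^\top Q_\delta(\beta-\beta_\delta)+(\xi-\delta r_\delta z)^\top\beta+\delta r_\delta\|\beta\|_1\Big\}.
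\end{equation}

\begin{theorem}[Gaussian LASSO Approximation]\label{lasso}
Let Assumption \ref{afixed} hold and let $L(\cdot,y)$ be differentiable. Suppose $R$ is twice continuously differentiable near $\vartheta_{\delta_0}$, with $\nabla^2R(\vartheta_{\delta_0})\succ0$ and $\partial_tR(\vartheta_{\delta_0})>0$. Then Theorem \ref{main} holds with $b^\circ$ in place of $b$.

Suppose also that $S=\supp\beta_{\delta_n}$ does not depend on $n$, that $\sqrt n|\beta_{\delta_n,j}|\to\infty$ for $j\in S$, and that $\sqrt n\delta_n(1-|z_j|)\to\infty$ for $j\notin S$. Then the second vector in \eqref{bl} may be replaced by the normal vector equal to $(Q_{\delta_n,SS})^{-1}G_{n,S}$ on $S$ and to zero elsewhere.
\end{theorem}

For example, in linear regression with noise density $p_\varepsilon$, the score is $g_\delta=\psi(X+\delta sz)$ and
\[
Q_\delta=\E\big[(X+\delta sz)(X+\delta sz)^\top\big]+2t_\delta\,\E\big[p_\varepsilon(\langle X,\beta_\delta-\beta^*\rangle)XX^\top\big].
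\]
The density term comes from the kink of the worst-case loss. It is invisible when $\delta\to0$.

We next center at $\beta^*$. In the rest of this section, $L'$ and $L''$ are evaluated at $(\langle X,\beta^*\rangle,Y)$ unless an argument is shown.

\begin{assumption}\label{asmall}
$L(\cdot,y)$ is twice differentiable, $\E[L'X]=0$, and $H=\E[L''XX^\top]\succ0$. For some $\epsilon>0$, the variables $L(\langle X,\beta^*\rangle,Y)$, $L'$, $\|L'X\|^2$ and $(1+\|X\|^2)\Lambda_2$ are integrable, where $\Lambda_2=\sup_{\|v\|,|a|\le\epsilon}L''(\langle X,\beta^*+v\rangle+a,Y)$.
\end{assumption}

In linear and logistic regression this asks for no more moments than \citet{xh} do. Following their notation, let $\Sigma=\Cov(L'X)$, $r=\E|L'|$ and $K=\E[\sign(L')L''X]$. Put
\begin{gather*}
\nu(u)=\sum_{j\in\A}\sign(\beta^*_j)u_j+\|u_{\A^c}\|_1,\\
\Pi(u)=r\nu(u)+\|\beta^*\|_1\Big(K^\top u+\E\big[L''|X^\top u|\,\I(L'=0)\big]\Big).
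\end{gather*}

\begin{theorem}[Vanishing Magnitudes]\label{vanish}
Let Assumption \ref{asmall} hold, $\delta_n\to0$, and $\sqrt n\delta_n\to\eta\in[0,\infty]$.
\begin{itemize}
\item If $\eta<\infty$, then $\sqrt n(\beta^n-\beta^*)\Rightarrow\argmin_u\{-G^\top u+\frac12u^\top Hu+\eta\Pi(u)\}$, where $G\sim\mathcal N(0,\Sigma)$.
\item If $\eta=\infty$, then $(\beta^n-\beta^*)/\delta_n\to_pu^*=\argmin_u\{\frac12u^\top Hu+\Pi(u)\}$.
\end{itemize}
\end{theorem}

For $\delta_n=\eta/n^\gamma$ and $P(L'=0)=0$, these are the three limits of \citet[Theorem 3.5]{xh}. The last term of $\Pi$ is new. It arises, for example, when the regression noise has an atom at zero.

\subsection{Sparsity-recovery Ability}
Let the subscripts $1$ and $2$ denote the blocks $\A$ and $\A^c$, and define
\[
\Gamma=\Big\|H_{21}H_{11}^{-1}\Big(\sign(\beta^*_\A)+\frac{\|\beta^*\|_1}{r}K_\A\Big)-\frac{\|\beta^*\|_1}{r}K_{\A^c}\Big\|_\infty .
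\]

\begin{proposition}[Variable Selection]\label{select}
Let Assumption \ref{asmall} hold, with $\beta^*\ne0$ and $P(L'=0)=0$. Let $\delta_n\to0$ and $\sqrt n\delta_n\to\infty$. Then $P(\supp\beta^n=\A)$ tends to $1$ if $\Gamma<1$ and to $0$ if $\Gamma>1$. If $\Gamma<1$ and the assumptions of Theorem \ref{lasso} hold at $\delta_0=0$, then also
\[
\sqrt n(\beta^n-\beta_{\delta_n})_\A\Rightarrow\mathcal N(0,H_{11}^{-1}\Sigma_{11}H_{11}^{-1}).
\]
\end{proposition}

In linear regression with standard Gaussian design and noise, $\Gamma=0$. Selection is then consistent for every $0<\gamma<1/2$. This contradicts Proposition 4.7 of \citet{xh} and their conclusion that only $\gamma=1/2$ recovers sparsity. Their argument overlooks that the constant limit $u^*$ can vanish on $\A^c$.

\section{Asymptotic Behavior in High Dimensions}\label{sechd}
In this section $d$, $\delta$, $\beta^*$ and the law of $X$ may all vary with $n$.

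\begin{assumption}\label{ahd}
$\E XX^\top\succeq K_0^{-1}I_d$, $\|X^\top u\|_{\psi_2}\le K_0\|u\|$ for all $u$, and $\|\beta^*\|\le K_0$. One of the following models holds.
\begin{itemize}
\item Logistic: $Y=\pm1$, $P(Y=1\mid X)=1/(1+e^{-\langle X,\beta^*\rangle})$, and $L(f,y)=\log(1+e^{-yf})$.
\item Linear: $Y=\langle X,\beta^*\rangle+\varepsilon$ and $L(f,y)=(f-y)^2/2$. The noise is independent of $X$. It has a fixed centered sub-Gaussian law with a bounded Lipschitz density, whose support is unbounded in both directions.
\end{itemize}
\end{assumption}

Constants depend only on $K_0$ and the noise law. Let $C_0$ be a sufficiently large constant and $\lambda=\sqrt{\log(dn)/n}$. Define
\[
k=\begin{cases}1+\sum_{j=1}^d\min\{1,(\beta_j^*/\delta)^2\},&\delta\ge C_0\lambda,\\ d,&\delta<C_0\lambda,\end{cases}
\qquad\quad\kappa=\frac{k\log n}{n}.
\]
In the first case $k\le1+\min\{|\A|,K_0^2/\delta^2\}$. Let $\bar t=t_\delta$ in linear regression and $\bar t=0$ in logistic regression. Lemma \ref{lpop} shows that $\bar t\lesssim\min\{1,\delta\sqrt k\}$.

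\begin{theorem}[Non-asymptotic Expansion]\label{hd}
Let Assumption \ref{ahd} hold, and let $\delta\ge0$ and $k\log n+\log d\le cn$. With probability at least $1-C/n$, the minimizer $b_\delta(\xi_n)$ over $\R^d$ exists and is unique, and minimizers $\beta^n$ exist. On the same event every $\beta^n$ satisfies
\[
|\supp\beta^n|\le Ck,\qquad\|\beta^n-\beta_\delta\|\le C\sqrt\kappa,\qquad\|\beta^n-b_\delta(\xi_n)\|\le C(\kappa+\bar t\kappa^{3/4}).
\]
\end{theorem}

No irrepresentable or minimal-signal condition is assumed. For $\delta\ge C_0\lambda$ the bounds do not involve $d$, even logarithmically.

\begin{theorem}[Gaussian Approximation]\label{hdgauss}
Let Assumption \ref{ahd} hold, and suppose that $\log d\le cn$, $k\log^2n=o(\sqrt n)$ and $\bar t^{\,4}(k\log n)^3=o(n)$. Then $G_n\sim\mathcal N(0,\Sigma_\delta)$ can be constructed on an extension of the probability space so that
\[
\sqrt n\,\|\beta^n-b^\circ_\delta(G_n/\sqrt n)\|\to_p0 .
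\]
\end{theorem}

Substituting the bounds on $k$ and $\bar t$ gives three special cases.

\begin{corollary}
Under Assumption \ref{ahd}, the conclusion of Theorem \ref{hdgauss} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\delta>0$ is fixed and $\log d\le c_\delta n$ for a constant $c_\delta>0$. No sparsity is required.
\item[(b)] $\delta=C_1\lambda$ for a fixed $C_1\ge C_0$, $d\le n^{O(1)}$, and $(1+|\A|)\log^2n=o(\sqrt n)$.
\item[(c)] $\delta_n\ge0$ is arbitrary, with $d\log^2n=o(\sqrt n)$ in logistic regression, or $(d\log n)^3=o(n)$ in linear regression.
\end{enumerate}
\end{corollary}

\subsection{Sharpness}
One might hope that the expansion is always accurate to $o_p(n^{-1/2})$ when $k\ll\sqrt n$. This is false.

\begin{proposition}[Both Terms Are Needed]\label{sharp}
Consider linear regression with $X\sim\mathcal N(0,I_d)$ and $\varepsilon\sim\mathcal N(0,1)$, and let $d\to\infty$. The following hold with probability tending to one.
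\begin{enumerate}
\item[(a)] If $\delta=0$ and $d=o(n)$, then $\|\beta^n-b_\delta(\xi_n)\|\ge c\,d/n$.
\item[(b)] Let $\beta^*=d^{-1/2}(1,\dots,1)^\top$ and $\delta=\eta/\sqrt d$ for a small constant $\eta>0$, and let $d^2\log n=o(n)$. Then $k\asymp d$, $\bar t\asymp1$, and $\|\beta^n-b_\delta(\xi_n)\|\ge c\,(d/n)^{3/4}/\log n$.
\end{enumerate}
\end{proposition}

Thus the exponents $1/2$ and $1/3$ in the conditions on $k$ are optimal for the expansion. The order of the boundary $C_0\lambda$ is also the right one for selection, and for isotropic designs we can identify the constant.

\begin{proposition}[Selection Threshold]\label{threshold}
Let Assumption \ref{ahd} hold with $X\sim\mathcal N(0,I_d)$, where $\A\ne\emptyset$ and $\beta^*_\A$ are fixed. Let $d\to\infty$, $\log d=o(n)$ and $\delta_n=\eta\sqrt{2\log d/n}$ with $\eta>0$. Put $\eta_c=(\E L'^2)^{1/2}/\E|L'|$, with $L'$ evaluated at $\beta^*$. Then $P(\supp\beta^n=\A)$ tends to $1$ if $\eta>\eta_c$ and to $0$ if $\eta<\eta_c$.
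\end{proposition}

With Gaussian noise the critical magnitude is $\sqrt{\pi\log d/n}$, whatever the noise level.

\section{Discussions}\label{secdis}
Adversarial training behaves like a random linear tilt of its population problem, and under $\ell_\infty$-perturbation that problem is automatically sparse. Several questions remain. Our high-dimensional results cover only linear and logistic regression. They give no root-$n$ approximation when $d\gtrsim\sqrt n$ and $\delta<C_0\lambda$. Proposition \ref{sharp} concerns the expansion, so a purely distributional approximation might hold for larger $k$. Finally, Theorems \ref{main} and \ref{hdgauss} are centered at $\beta_\delta$. Inference on $\beta^*$ in high dimensions would need a bias correction, such as the adaptive weights of \citet{xh}.

\appendix
\section{Proofs}
We repeatedly use two facts from convex analysis.

\emph{Chain rule.} Let $T(\beta,t)$ be finite, convex and nondecreasing in $t$. Then $\beta$ minimizes $T(\beta,\delta\|\beta\|_1)$ if and only if $p+\delta q\zeta=0$ for some $(p,q)\in\partial T(\beta,\delta\|\beta\|_1)$ and some $\zeta\in\partial\|\beta\|_1$.

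\emph{Localization.} If a convex function vanishes at $0$ and is positive on the boundary of a bounded neighborhood of $0$, then it has minimizers and they all lie in that neighborhood.

\subsection{Proof of Proposition \ref{reg}}
(a) The subdifferential of $F_\delta$ at $\beta_\delta$ consists of the expectations of integrable selections of $\partial m_\delta(\beta_\delta)$ \citep{rw}, and it contains $0$. The identity \eqref{decomp} follows from the definitions.

(b) If $t_\delta>0$, convexity of $L$ gives $s\psi\ge0$. If $t_\delta=0$, choose $s$ so that this holds. Then
\[
M(\beta,t)\ge L(\langle X,\beta\rangle+st,Y)\ge M(\vartheta_\delta)+\psi X^\top(\beta-\beta_\delta)+|\psi|(t-t_\delta).
\]
Taking expectations identifies $\nabla R(\vartheta_\delta)$; at $t_\delta=0$ we use $\partial_t^+M=|L'|$. The chain rule gives \eqref{foc}. Setting $t=\delta\|\beta\|_1$ in the display shows that $\psi X+\delta|\psi|z\in\partial m_\delta(\beta_\delta)$. Finally, $\E[\psi X^\top u]^2\le\E\psi^2\,\E(X^\top u)^2$ for unit vectors $u$. \qed

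\subsection{Proof of Proposition \ref{verify}}
(a) Let $\beta\pm v\in U$ and $\delta\le\epsilon$. Using at $\beta\pm v$ the perturbation that is optimal at $\beta$, we get
\[
m_\delta(\beta+v)+m_\delta(\beta-v)-2m_\delta(\beta)\ge L''_{\min}\,(|X^\top v|-\epsilon\|v\|_1)_+^2 .
\]
Here $L''_{\min}$ is the infimum of $L''(\langle X+\Delta,\beta'\rangle,Y)$ over $\beta'\in U$ and $\|\Delta\|_\infty\le\epsilon$. Suppose the expectation of the right side tended to zero along unit vectors $v_l\to v$ as $U$ and $\epsilon$ shrink. Fatou's lemma would give $v^\top Hv\le0$, a contradiction.

(b) The moment conditions give (i). A minimizer exists because $F_\delta\ge F_0$ and $F_0$ is coercive. In all three models $L''$ is positive, continuous and free of $y$. For each $a$, the two events $\{\pm L'(f,Y)>0\text{ for all }|f|\le a\}$ have conditional probability at least some $\pi_a(X)>0$ given $X$. On them, $M(\beta,t)=L(\langle X,\beta\rangle\pm t,Y)$ whenever $|\langle X,\beta\rangle|+t\le a$.

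Fix a bounded set of points $(\beta,t)$. Choose $a'$ with $\E[XX^\top\I(\|X\|\le a')]\succ0$, and then choose $a$ large. The second difference of $R$ in the direction $(v,\tau)$ is at least
\[
c\,\E\big[\pi_a(X)\I(\|X\|\le a')\{(X^\top v+\tau)^2+(X^\top v-\tau)^2\}\big]\ge c'(\|v\|^2+\tau^2).
\]
So $R$ is strongly convex on bounded sets. Since $R$ is nondecreasing in $t$, (ii) follows. Smoothness follows by dominated convergence from
\begin{equation}\label{Rform}
R=\E\log(1+e^{-Y\langle X,\beta\rangle+t})\quad\text{or}\quad R=\tfrac12\E(Y-\langle X,\beta\rangle)^2+t\,\E|Y-\langle X,\beta\rangle|+\tfrac12t^2 .
\end{equation}
In both cases $\partial_tR>0$. \qed

\subsection{Proof of Theorem \ref{main}}
By (i), $F_{\delta_n}\to F_{\delta_0}$ uniformly on $U$. By (ii), $\beta_{\delta_n}\to\beta_{\delta_0}$. Write $\delta=\delta_n$. Fix $A>0$ and let
\[
\mathcal K_n=\{v:F_\delta(\beta_\delta+v)-F_\delta(\beta_\delta)\le A/n\}.
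\]
For large $n$, every $v\in\mathcal K_n$ has $\|v\|\le\sqrt{2A/(\mu n)}$, and $\beta_\delta+v$ is interior to $U$.

\textbf{Step 1: $\epsilon_n:=\sup_{\mathcal K_n}|(\Pn-\E)\rho|=o_p(1/n)$.} On $U$, the function $m_\delta$ is $C\Lambda$-Lipschitz, and $\|g_\delta\|\le C\Lambda$. So each $f=\sqrt n\rho(v)$ with $v\in\mathcal K_n$ satisfies $0\le f\le C_A\Lambda$ and $\E f\le A/\sqrt n$. Because $f\ge0$, for every $T>0$,
\[
\E f^2\le C_ATA/\sqrt n+C_A^2\,\E[\Lambda^2\I(\Lambda>T)].
\]
Hence $\sup_f\E f^2\to0$.

The functions $f$ are $C\Lambda$-Lipschitz in $\sqrt nv$, which ranges over a bounded set. Their $L_2$ bracketing numbers at level $x<1$ are therefore at most $(C_A/x)^d$. The bracketing maximal inequality \citep[Lemma 19.34]{vdv} gives, for each fixed $\sigma\in(0,1)$ and some $a_\sigma>0$, for large $n$,
\[
n\,\E\epsilon_n\lesssim\int_0^\sigma\sqrt{1+d\log(C_A/x)}\,dx+\sqrt n\,C_A\E[\Lambda\,\I(\Lambda>a_\sigma\sqrt n)].
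\]
The last term tends to zero because $\E\Lambda^2<\infty$. Now let $\sigma\to0$.

\textbf{Step 2: comparison.} Let $T_n(v)=F_\delta(\beta_\delta+v)-F_\delta(\beta_\delta)+\xi_n^\top v$. Suppose $\|\xi_n\|^2\le\mu A/(8n)$ and $\epsilon_n<A/(2n)$. By Chebyshev's inequality and Step 1, this has probability at least $1-C/A-o(1)$. On the boundary of $\mathcal K_n$ we then have $T_n\ge A/(2n)$, and the left side of \eqref{decomp} is positive. So $\hat v=\beta^n-\beta_\delta$ and $\tilde v=b_\delta(\xi_n)-\beta_\delta$ both lie in $\mathcal K_n$, and
\[
\tfrac\mu2\|\hat v-\tilde v\|^2\le T_n(\hat v)-T_n(\tilde v)\le2\epsilon_n .
\]
Since $A$ is arbitrary, the first claim follows.

\textbf{Step 3: Gaussian replacement.} The bound $\|g_\delta\|\le C\Lambda$ gives Lindeberg's condition. Passing to subsequences along which $\Sigma_{\delta_n}$ converges, we get $d_{\rm BL}(\sqrt n\xi_n,G_n)\to0$. The map $u\mapsto\sqrt n(b_\delta(u/\sqrt n)-\beta_\delta)$ is $\mu^{-1}$-Lipschitz by (ii). This proves \eqref{bl}. \qed

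\subsection{Proof of Theorem \ref{lasso}}
\subsubsection{A Lemma}
Here and below, put
\[
D(v)=\|\beta_\delta+v\|_1-z^\top(\beta_\delta+v)\ge0,\qquad\tau(v)=\delta z^\top v+\delta D(v),\qquad\theta(v)=(v,\tau(v)).
\]
Then $\vartheta_\delta+\theta(v)=(\beta_\delta+v,\delta\|\beta_\delta+v\|_1)$. The constants in the next lemma do not depend on $d$.

\begin{lemma}\label{lquad}
Let $\beta_\delta+v$ minimize $F_\delta(\beta)+\xi^\top\beta$ over $\R^d$, and let $R$ be differentiable at $\vartheta_\delta+\theta(v)$. Write $\mathsf H=\nabla^2R(\vartheta_\delta)$. Suppose $r_\delta\ge c$, $\delta\|z\|\le C$ and $cI\preceq\mathsf H\preceq CI$. Suppose also that, for small $h$ and some $\epsilon\le1$,
\[
\|\theta(v)\|\le h,\qquad|\xi^\top v|\le Ch^2,\qquad\|\nabla R(\vartheta_\delta+\theta(v))-\nabla R(\vartheta_\delta)-\mathsf H\theta(v)\|\le\epsilon h .
\]
Then $\beta_\delta+v=b^\circ_\delta((1+\alpha)\xi+w)$ for some $|\alpha|\lesssim h$ and $\|w\|\lesssim\epsilon h+h^2$.
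\end{lemma}
\begin{proof}
By convexity and \eqref{foc}, $\delta r_\delta D(v)\le F_\delta(\beta_\delta+v)-F_\delta(\beta_\delta)\le-\xi^\top v$. So $\tau(v)=\delta z^\top v+O(h^2)$. Let $(p,q)=\nabla R(\vartheta_\delta+\theta(v))-\nabla R(\vartheta_\delta)$. Then $|q|\lesssim h$ and $\|p+\delta qz-Q_\delta v\|\lesssim\epsilon h+h^2$. The chain rule gives
\[
p+\delta qz+\xi+\delta(r_\delta+q)(\zeta-z)=0,\qquad\zeta\in\partial\|\beta_\delta+v\|_1 .
\]
Multiplying by $1+\alpha=r_\delta/(r_\delta+q)$ yields $Q_\delta v+(1+\alpha)\xi+w+\delta r_\delta(\zeta-z)=0$, with $w$ as claimed. This is the optimality condition of \eqref{bcirc}.
\end{proof}

\subsubsection{Proof}
Apply Lemma \ref{lquad} with $\xi=\xi_n$, $h=O_p(n^{-1/2})$ and $\epsilon=o_p(1)$. The last choice is possible because $\nabla^2R$ is continuous near $\vartheta_{\delta_0}$. Since $Q_\delta\succeq cI$, the map $b^\circ_\delta$ is Lipschitz. Hence $\|b_\delta(\xi_n)-b_\delta^\circ(\xi_n)\|=o_p(n^{-1/2})$, and Step 3 above applies to $b^\circ$.

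For the last claim, take $\xi=G_n/\sqrt n$, $v_S=-(Q_{\delta,SS})^{-1}\xi_S$ and $v_{S^c}=0$. With probability tending to one, $\beta_\delta+v$ has the signs of $\beta_\delta$, and $|\delta r_\delta z_j-(Q_\delta v+\xi)_j|\le\delta r_\delta$ for $j\notin S$. So $\beta_\delta+v$ solves \eqref{bcirc}. Finally, $G_n$ is symmetric. \qed

\subsection{Proof of Theorem \ref{vanish}}
Let $(h,\alpha)=(n^{-1/2},\eta)$ if $\eta<\infty$, and $(h,\alpha)=(\delta_n,1)$ otherwise. Then $\delta_n/h\to\alpha$. Define, wherever the second argument of $M$ is nonnegative,
\[
V_n(u,y)=h^{-2}\,\Pn\big[M(\beta^*+hu,\ \delta_n\|\beta^*\|_1+\delta_nhy)-M(\beta^*,\delta_n\|\beta^*\|_1)\big].
\]
For $t\ge0$ with $t/h\to\tau$, Taylor's formula gives
\[
M(\beta^*+hu,t)=M(\beta^*,0)+hL'X^\top u+t|L'|+h^2w_n,\qquad0\le w_n\le\tfrac12\Lambda_2(|X^\top u|+t/h)^2 .
\]
If $L'\ne0$, the maximizing sign is eventually $\sign(L')$, so $w_n\to\frac12L''(X^\top u+\tau\sign(L'))^2$. If $L'=0$, then $w_n\to\frac12L''(|X^\top u|+\tau)^2$. By domination the convergence holds in $L_1$, so $\Pn w_n$ converges in probability to the mean of the limit. Taking $\tau=\alpha\|\beta^*\|_1$ and subtracting the case $u=0$, $y=0$, we obtain
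\begin{equation}\label{Vn}
V_n(u,y)-h^{-1}\Pn[L'X]^\top u\to_p\tfrac12u^\top Hu+\alpha\{\Pi(u)+r(y-\nu(u))\}.
\end{equation}

For fixed $u$ and small $h$, $\|\beta^*+hu\|_1=\|\beta^*\|_1+h\nu(u)$. The rescaled objective at $u$ then equals $V_n(u,\nu(u))$. The vector $h^{-1}\Pn[L'X]$ converges in law to $-G$ if $\eta<\infty$, and to $0$ otherwise. Minimizers of convex processes converge in law whenever the finite-dimensional distributions converge and the limit has a unique minimizer \citep{knight,kato}. This proves both claims. \qed

\subsection{Proof of Proposition \ref{select}}
Let $\bar u_{\A^c}=0$ and $\bar u_\A=-H_{11}^{-1}(r\sign(\beta^*_\A)+\|\beta^*\|_1K_\A)$, and put $z^*=-(H\bar u+\|\beta^*\|_1K)/r$. Then $\|z^*_{\A^c}\|_\infty=\Gamma$. By the optimality conditions, $u^*_{\A^c}=0$ if and only if $\Gamma\le1$, and in that case $u^*=\bar u$. If $\Gamma>1$, Theorem \ref{vanish} shows that some coordinate outside $\A$ is selected with probability tending to one.

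Let $\Gamma<1$. Since $\beta^*\neq0$, the functions $V_n$ are defined and convex on any compact set for large $n$. By \eqref{Vn} they converge in probability to the differentiable function $\frac12u^\top Hu+\|\beta^*\|_1K^\top u+ry$. Their subgradients therefore converge in probability, uniformly on compact sets; apply \citet[Theorem 24.5]{rock} along almost surely convergent subsequences.

Let $\hat u=(\beta^n-\beta^*)/\delta_n$. The chain rule gives $p+q\zeta=0$ with $(p,q)\in\partial V_n(\hat u,\nu(\hat u))$ and $\zeta\in\partial\|\beta^n\|_1$. Hence $\zeta\to_pz^*$, which forces $\beta^n_{\A^c}=0$ with probability tending to one. The coordinates in $\A$ are nonzero by consistency.

The same argument with $\E$ in place of $\Pn$ shows that $\supp\beta_\delta=\A$ for small $\delta$, and that $z\to z^*$. The last part of Theorem \ref{lasso} then applies, with $Q_\delta\to H$ and $\Sigma_\delta\to\Sigma$. \qed

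\subsection{Proof of Theorem \ref{hd}}
\subsubsection{Lemmas}
In both models $M(\beta,t)=\ell(\phi(\beta)+t)$. In the logistic model, $\ell(x)=\log(1+e^x)$, $\phi=-Y\langle X,\beta\rangle$ and $s=-Y$. In the linear model, $\ell(x)=x_+^2/2$, $\phi=|\langle X,\beta\rangle-Y|$ and $s=\sign(\langle X,\beta\rangle-Y)$. This formula extends $M$ and $R$ to all real $t$, and they remain convex and nondecreasing in $t$.

At each point $\vartheta=(\beta,t)$, the function $M$ is almost surely differentiable, with gradient $(\psi X,\omega)$, where $\omega=\ell'(\phi+t)$ and $\psi=s\omega$. For an increment $\theta=(v,\tau)$, put $Z(\theta)=|X^\top v|+|\tau|$. Since $\ell'$ is $1$-Lipschitz,
\begin{equation}\label{osc}
\begin{aligned}
|\omega(\vartheta+\theta)-\omega(\vartheta)|&\le Z(\theta),\\
|\psi(\vartheta+\theta)-\psi(\vartheta)|&\le3Z(\theta)+2|t|\,\I\big(|\langle X,\beta\rangle-Y|\le|X^\top v|\big).
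\end{aligned}
\end{equation}
The last term is absent in the logistic model. In the linear model it accounts for a change of $s$, in which case $\omega(\vartheta)\le|X^\top v|+|t|$. Given $X$, the indicator has mean at most $C|X^\top v|$.

\begin{lemma}\label{lcurv}
On any ball of constant radius in $\R^{d+1}$, the function $R$ is $c$-strongly convex, $\nabla R$ is $C$-Lipschitz, and $\partial_tR\ge c$.
\end{lemma}
\begin{proof}
The Lipschitz bound follows from \eqref{osc} and the sub-Gaussian moments of $X$. Let $\vartheta=(\beta,t)$ and $\vartheta+(v,\tau)$ lie in the ball. Let $\mathcal E$ be the event that $|X^\top\beta|$, $|X^\top(\beta+v)|$ and $|X^\top\beta^*|$ are at most $a$. For a large constant $a$, the Cauchy--Schwarz inequality gives $\E[(X^\top v)^2\I_{\mathcal E}]\ge c\|v\|^2$ and $P(\mathcal E)\ge1/2$.

Given $X\in\mathcal E$, each of the following two events has probability at least $c$: along the whole segment $s=1$ (respectively $s=-1$), and $\ell',\ell''\ge c$ at $\phi+t$. Indeed, it suffices that $Y=\mp1$ in the logistic model, and that $\mp\varepsilon$ exceeds a large constant in the linear model. On these events the first-order Taylor remainder of $M$ is at least $c(\pm X^\top v+\tau)^2$, and elsewhere it is nonnegative. Adding the two contributions proves strong convexity. The same events give $\E\omega\ge c$.
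\end{proof}

\begin{lemma}\label{lpop}
Let $a^2=\sum_j\min\{\delta^2,\beta_j^{*2}\}\le K_0^2$. Then $\beta_\delta$ exists and is unique, and
\[
\|\beta_\delta-\beta^*\|+t_\delta+\delta\|z\|\lesssim a,\qquad c\le r_\delta\le C .
\]
\end{lemma}
\begin{proof}
We have $\nabla R(\beta^*,0)=(0,r)$, so $R(\beta^*+v,t)=R(\beta^*,0)+rt+\B_*(v,t)$. By Lemma \ref{lcurv} and convexity, $\B_*(\theta)\ge c\min\{\|\theta\|^2,\|\theta\|\}$ for all $\theta$, and $\B_*(\theta)\lesssim\|\theta\|^2$ on bounded sets. So $F_\delta$ is coercive and has a minimizer.

Let $S=\{j:|\beta^*_j|>\delta\}$. Then $\delta\sqrt{|S|}\le a$, $\|\beta^*_{S^c}\|\le a$, and $t^\circ:=\delta\|\beta^*_S\|_1\le K_0a$. Put $\theta=(\beta_\delta-\beta^*,t_\delta)$. Comparing $\beta_\delta$ with the restriction of $\beta^*$ to $S$ gives
\[
\B_*(\theta)\le Ca^2+r(t^\circ-t_\delta)\le Ca^2+r\min\{t^\circ,a\|\theta\|\}.
\]
The first option in the minimum shows $\|\theta\|\le C$. The second then shows $\|\theta\|\lesssim a$. Lemma \ref{lcurv} gives uniqueness and the bounds on $r_\delta$. It also gives $\delta r_\delta\|z\|=\|\nabla_\beta R(\vartheta_\delta)-\nabla_\beta R(\beta^*,0)\|\lesssim a$.
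\end{proof}

Let $J=\{j:|z_j|\ge1/2\}$ if $\delta\ge C_0\lambda$, and $J=\{1,\dots,d\}$ otherwise. By Lemma \ref{lpop}, $|J|\lesssim k$. Since $\supp\beta_\delta\subset J$, we have $D(v)\ge\frac12\|v_{J^c}\|_1$.

From now on $\psi$ and $\omega$ are evaluated at $\vartheta_\delta$, and $r_n=\Pn\omega$. Since $\|\omega\|_{\psi_2}\le C$ and $\delta\|z\|\le C$, we have $\|u^\top g_\delta\|_{\psi_1}\lesssim\|u\|$. By Bernstein's inequality, with probability at least $1-C/n$,
\begin{equation}\label{score}
\|\xi_n\|_\infty\le C\lambda,\qquad\|\xi_{n,J}\|\le C\sqrt\kappa,\qquad|r_n-r_\delta|\le C\sqrt\kappa .
\end{equation}
Define the convex nonnegative remainder
\[
B(\theta)=M(\vartheta_\delta+\theta)-M(\vartheta_\delta)-\psi X^\top v-\omega\tau .
\]
Let $\Theta_N$ be the set of $\theta=(v,\tau)$ with $\|\theta\|\le1$ and $|\supp v\setminus J|\le N$. Put $\kappa_N=\kappa+N\lambda^2$.

\begin{lemma}\label{linc}
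Let $N\ge0$ be an integer, with $\kappa_N\le1$ and $\lambda\le1$. With probability at least $1-C/n$, for all $\theta,\theta'\in\Theta_N$ and with $h=\|\theta\|+\|\theta'\|$,
\[
\big|(\Pn-\E)[B(\theta)-B(\theta')]\big|\lesssim\|\theta-\theta'\|\big\{(h+\bar t\sqrt h)\sqrt{\kappa_N}+\bar t\kappa_N\big\}+n^{-2}.
\]
\end{lemma}
\begin{proof}
Let $\bar Z=Z(\theta)+Z(\theta')$. Integrating \eqref{osc} along the segment from $\theta'$ to $\theta$ gives
\begin{equation}\label{env}
|B(\theta)-B(\theta')|\le Z(\theta-\theta')\big\{3\bar Z+2\bar t\,\I(|\langle X,\beta_\delta\rangle-Y|\le\bar Z)\big\}.
\end{equation}
For integers $p\ge2$, the $p$th moment of the right side is at most $p!\,C^p\|\theta-\theta'\|^p(h^p+\bar t^ph)$. So for a fixed pair, Bernstein's inequality bounds the deviation by
\[
C\|\theta-\theta'\|\big\{(h+\bar t\sqrt h)\sqrt{x/n}+(h+\bar t)x/n\big\}
\]
with probability at least $1-2e^{-x}$.

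Take an $n^{-5}$-net of the unit ball for each admissible support. The union of these nets has at most $e^{Cn\kappa_N}$ points. A union bound over pairs, with $x=C'n\kappa_N$, proves the claim on the net. With probability at least $1-C/n$ we also have $\max_j\Pn X_j^2\le C$. As $|J|+N\lesssim n$, \eqref{env} then shows that moving to the nearest net point changes $\Pn B$ and $\E B$ by $O(n^{-4})$. The claimed bound changes by $O(n^{-5/2})$.
\end{proof}

\subsubsection{Proof}
Let
\[
\kappa_*=\frac{k\log n+\log d}{n}\ge\lambda^2,\qquad N=\Big\lceil\frac{\kappa_*}{\lambda^2}\Big\rceil,\qquad N'=\Big\lfloor\frac{\kappa_*}{4\lambda^2}\Big\rfloor .
\]
Then $\kappa_N\le3\kappa_*$. Since $\kappa_*/\lambda^2\le1+\kappa/\lambda^2$ and $\lfloor(1+x)/4\rfloor\le x$ for $x\ge0$, we also have $N'\lambda^2\le\kappa$. Hence $\kappa_{N'}\le2\kappa$ and $N'\le k$. We work on the event where \eqref{score} holds and Lemma \ref{linc} holds for $N$ and $N'$.

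By \eqref{foc}, the empirical and tilted objectives, centered at $\beta_\delta$, both have the form
\[
\Psi(v)=\B(\theta(v))+\xi_n^\top v+\delta r'D(v).
\]
The empirical objective $\widehat\Psi$ has $(\B,r')=(\Pn B,r_n)$. The tilted objective $\widetilde\Psi$ has $(\B,r')=(\E B,r_\delta)$. Steps 1--3 treat both at once. In both cases $\Psi$ is convex, $\Psi(0)=0$ and $r'\ge c$. By Lemmas \ref{lcurv} and \ref{linc},
\begin{equation}\label{two}
c\|\theta\|^2-C\kappa_*\le\B(\theta)\le C(\|\theta\|^2+\kappa_*)\qquad(\theta\in\Theta_N).
\end{equation}
We choose a large constant $A$, then $C_0$, and then the bound $c$ on $\kappa_*$. The last choice keeps all points used below in the unit ball.

\textbf{Step 1: localization.} Split $\theta(v)=\theta^0+w$. Here $\theta^0$ keeps the coordinate $\tau(v)$, the coordinates in $J$, and the $N$ coordinates in $J^c$ of largest absolute value. Let $y=\|v_{J^c}\|_1/\sqrt N$. Then $\|w\|_\infty\le y/\sqrt N$ and $\|w\|_1\le\sqrt Ny$. So $w$ is a convex combination of $N$-sparse vectors of norm at most $y$. By \eqref{two} and convexity,
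\[
\B(xw)\lesssim y^2+\kappa_*\qquad(|x|\le3).
\]
Convexity also gives $\B(\theta(v))\ge2\B(\theta^0/2)-\B(-w)$.

If $J^c$ is empty then $y=0$. Otherwise $\delta\ge C_0\lambda$, and by \eqref{score},
\[
\xi_n^\top v+\delta r'D(v)\ge-C\sqrt\kappa\,\|\theta^0\|+(\delta r'/2-C\lambda)\sqrt Ny\ge-C\sqrt\kappa\,\|\theta^0\|+cC_0\sqrt{\kappa_*}\,y .
\]
Therefore, for $\|\theta^0\|\le A\sqrt{\kappa_*}$ and $y\le\sqrt{\kappa_*}$,
\[
\Psi(v)\ge c\|\theta^0\|^2-C\kappa_*+cC_0\sqrt{\kappa_*}\,y ,
\]
with $c,C$ independent of $A$ and $C_0$. The right side is positive if $\|\theta^0\|=A\sqrt{\kappa_*}$ or $y=\sqrt{\kappa_*}$. Both $\|\theta^0\|$ and $y$ are continuous in $v$. So minimizers exist, and they all satisfy $\|\theta^0\|\le A\sqrt{\kappa_*}$ and $y\le\sqrt{\kappa_*}$. The minimizer of $\widetilde\Psi$ is unique by Lemma \ref{lcurv}.

\textbf{Step 2: sparsity.} We may assume $\delta\ge C_0\lambda$. Let $v$ be a minimizer. The chain rule gives $(p,q)\in\partial\B(\theta(v))$ and $\zeta\in\partial\|\beta_\delta+v\|_1$ with
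\begin{equation}\label{kkt}
p+\xi_n-\delta r'z+\delta(r'+q)\zeta=0 .
\end{equation}
Let $u\in\Theta_N$ be a unit vector. Since $\B$ is convex and nonnegative,
\[
\sqrt{\kappa_*}\,\langle(p,q),u\rangle\le\B(\theta(v)+\sqrt{\kappa_*}u)\le\tfrac13\{\B(3\theta^0)+\B(3w)+\B(3\sqrt{\kappa_*}u)\}\le C\kappa_* .
\]
Thus $|q|\le C\sqrt{\kappa_*}$, and $\|p_T\|\le C\sqrt{\kappa_*}$ whenever $|T|\le N$. This $C$ does not depend on $C_0$.

If $j\in\supp v\setminus J$, then $|\zeta_j|=1$ and $|z_j|<1/2$. By \eqref{kkt},
\[
|p_j|\ge\delta(r'/2-|q|)-C\lambda\ge c\delta .
\]
So every $T\subset\supp v\setminus J$ with $|T|\le N$ has $|T|\le C\kappa_*/\delta^2\le\kappa_*/(4\lambda^2)<N$. It follows that $|\supp v\setminus J|\le N'$. In particular $\theta(v)\in\Theta_{N'}$ and $|\supp(\beta_\delta+v)|\lesssim k$.

\textbf{Step 3: the rate.} By \eqref{score}, $\|\xi_{n,J\cup T}\|\lesssim\sqrt\kappa$ whenever $|T|\le2N'$. Since $\Psi(v)\le0$, we get $\B(\theta(v))\lesssim\sqrt\kappa\|\theta(v)\|$. Lemma \ref{lcurv} and Lemma \ref{linc} for $N'$ give
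\[
\B(\theta(v))\ge c\|\theta(v)\|^2-C\sqrt\kappa\,\|\theta(v)\|-Cn^{-2}.
\]
Hence $\|\theta(v)\|\lesssim\sqrt\kappa$.

\textbf{Step 4: comparison.} Let $\hat v$ and $\tilde v$ minimize $\widehat\Psi$ and $\widetilde\Psi$. Put $\hat\theta=\theta(\hat v)$, $\tilde\theta=\theta(\tilde v)$, $\Delta=\|\hat\theta-\tilde\theta\|$ and $\mathcal G=\widetilde\Psi(\hat v)-\widetilde\Psi(\tilde v)$. The point $\vartheta_\delta+\tilde\theta$ minimizes $R(\beta,t)+\xi_n^\top\beta$ over the convex set $\{t\ge\delta\|\beta\|_1\}$. So $\mathcal G\ge c\Delta^2$ by Lemma \ref{lcurv}. Since $\widehat\Psi(\hat v)\le\widehat\Psi(\tilde v)$,
\[
\mathcal G\le(\Pn-\E)[B(\tilde\theta)-B(\hat\theta)]+\delta(r_\delta-r_n)\{D(\hat v)-D(\tilde v)\}.
\]
By Lemma \ref{linc} and Step 3, the first term is at most $C\Delta(\kappa+\bar t\kappa^{3/4})+Cn^{-2}$. For the second term, the definition of $\widetilde\Psi$ gives
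\[
\delta r_\delta|D(\hat v)-D(\tilde v)|\le\mathcal G+|\E B(\hat\theta)-\E B(\tilde\theta)|+|\xi_n^\top(\hat v-\tilde v)|\le\mathcal G+C\sqrt\kappa\,\Delta .
\]
Together with \eqref{score}, this yields
\[
(1-C\sqrt\kappa)\,\mathcal G\le C\Delta(\kappa+\bar t\kappa^{3/4})+Cn^{-2}.
\]
As $1/n\lesssim\kappa$, we conclude that $\Delta\lesssim\kappa+\bar t\kappa^{3/4}$. \qed

\subsection{Proof of Theorem \ref{hdgauss}}
By \eqref{Rform} and Assumption \ref{ahd}, $\nabla^2R$ is $C$-Lipschitz on bounded subsets of $\{t\ge0\}$. By Lemmas \ref{lcurv} and \ref{lpop}, $cI\preceq Q_\delta\preceq CI$ and $\Sigma_\delta\preceq CI$. Apply Lemma \ref{lquad} with $h,\epsilon\asymp\sqrt\kappa$, using Step 3 above. With probability tending to one,
\[
b_\delta(\xi_n)=b_\delta^\circ(\xi'),\qquad\xi'=(1+\alpha)\xi_n+w,\qquad|\alpha|\lesssim\sqrt\kappa,\quad\|w\|\lesssim\kappa .
\]
By Theorem \ref{hd}, it remains to compare $b^\circ_\delta(\xi')$ with $b^\circ_\delta(\xi^G)$, where $\xi^G=G_n/\sqrt n$.

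\textbf{Step 1: a deterministic set containing the support.} If $\delta<C_0\lambda$, let $I=\{1,\dots,d\}$. Otherwise put $v^G=b^\circ_\delta(\xi^G)-\beta_\delta$ and $a=Q_\delta v^G$, and define
\[
I=J\cup\{j:|\E a_j|\ge\delta r_\delta/8\}.
\]
Each $a_j$ is a $C$-Lipschitz function of $\xi^G$. By Gaussian concentration, with probability at least $1-C/n$,
\[
\|a-\E a\|_\infty+\|\xi^G\|_\infty\le C\lambda\le\delta r_\delta/16,\qquad\|\xi^G_J\|\lesssim\sqrt\kappa .
\]
On this event, the inequality $\frac12(v^G)^\top Q_\delta v^G+\delta r_\delta D(v^G)\le-(\xi^G)^\top v^G$ gives $\|a\|\lesssim\|v^G\|\lesssim\sqrt\kappa$. Every $j\in I\setminus J$ has $|a_j|\ge\delta r_\delta/16$. Hence $|I|\lesssim k+\kappa/\delta^2\lesssim k$. On the same event, the subgradient $\zeta^G=z-(a+\xi^G)/(\delta r_\delta)$ in the optimality condition satisfies $|\zeta^G_j|\le3/4$ for $j\notin I$.

\textbf{Step 2: coupling.} We use Theorem 1.1 of \citet{zhai}. It states that, for i.i.d.\ centered vectors in $\R^m$ with norm at most $b$, the normalized sum is within quadratic Wasserstein distance $5\sqrt m\,b(1+\log n)/\sqrt n$ of the Gaussian law with the same covariance.

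Truncate $g_{\delta,I}$ at norm $C\sqrt k\log n$ and recenter it. By the sub-exponential tails, this changes it by at most $n^{-1/2}$ in $L_2$. The normalized sum and its Gaussian counterpart change by no more in Wasserstein distance. So there is a coupling with
\[
\sqrt n\,\|(\xi_n-\xi^G)_I\|=O_p\big(k\log^2n/\sqrt n\big)=o_p(1).
\]
Draw the remaining coordinates of $G_n$ from their conditional law. Since $\|\xi_{n,I}\|=O_p(\sqrt\kappa)$ and $\kappa=o(n^{-1/2})$, we also have $\|(\xi'-\xi^G)_I\|=o_p(n^{-1/2})$.

\textbf{Step 3: stability.} Let $u=b^\circ_\delta(\xi')-b^\circ_\delta(\xi^G)$. Subtract the two optimality conditions and multiply by $u$. The difference of the subgradients contributes at least $0$ in each coordinate, and at least $|u_j|/4$ for $j\notin I$. Thus
\[
c\|u\|^2+\tfrac14\delta r_\delta\|u_{I^c}\|_1\le\|(\xi'-\xi^G)_I\|\,\|u\|+\|\xi'-\xi^G\|_\infty\|u_{I^c}\|_1 .
\]
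If $I^c$ is nonempty, then $\|\xi'-\xi^G\|_\infty\le C\lambda\le\delta r_\delta/4$ with probability tending to one. Hence $\|u\|=o_p(n^{-1/2})$. \qed

\subsection{Proof of Proposition \ref{sharp}}
Let $\mathsf X$ be the design matrix and $h=\sqrt{d/n}$. All bounds below hold with probability tending to one.

(a) Let $\widehat\Sigma=\mathsf X^\top\mathsf X/n$. The remainder equals $(\widehat\Sigma^{-1}-I)\Pn[\varepsilon X]$. Given $\mathsf X$, it is Gaussian with covariance $n^{-1}(\widehat\Sigma-I)^2\widehat\Sigma^{-1}$. We have $\|\widehat\Sigma-I\|\lesssim h$ and $\|\widehat\Sigma-I\|_F^2\asymp d^2/n$. So this covariance has trace of order $d^2/n^2$ and operator norm $O(d/n^2)$. Chebyshev's inequality finishes the proof.

(b) \textbf{Step 1: reduction.} By symmetry and Lemma \ref{lpop}, $\beta_\delta=x\beta^*$ with $x\in[1/2,3/2]$ when $\eta$ is small. So $t_\delta\asymp1$ and $\delta z=\eta\beta^*$. Put $\tilde\beta=b_\delta(\xi_n)$ and $\Delta=\|\beta^n-\tilde\beta\|$. By Step 3 of the proof of Theorem \ref{hd}, both $\beta^n$ and $\tilde\beta$ are within $o(d^{-1/2})$ of $\beta_\delta$. They therefore lie in the open positive orthant, where $\delta\|\beta\|_1=\eta\langle\beta^*,\beta\rangle$.

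Let $V=\operatorname{span}(\beta^*,\xi_n)$, and let $P_\perp$ project onto $V^\perp$. The function $R(\beta,\eta\langle\beta^*,\beta\rangle)+\xi_n^\top\beta$ is invariant under orthogonal maps that fix $V$. Hence $\tilde\beta\in V$.

Let $\tilde\varepsilon_i=Y_i-\langle X_i,\tilde\beta\rangle$. Let $\boldsymbol\psi,\tilde{\boldsymbol\psi},\hat{\boldsymbol\psi}\in\R^n$ collect the values $s_i\omega_i$ at $\beta_\delta$, $\tilde\beta$ and $\beta^n$. At zero residuals, take $s_i=1$ for $\tilde\beta$, and take the values $s_i\in[-1,1]$ from the optimality condition for $\beta^n$. That condition gives $P_\perp\mathsf X^\top\hat{\boldsymbol\psi}=0$.

We use the relative deviation inequality \citep[Theorem 5.1]{bbl}. Uniformly over a class of sets of VC dimension $O(d)$, it bounds each of the empirical and true probabilities by twice the other plus $Cd\log n/n$.

\textbf{Step 2: the gradient at $\tilde\beta$ is large.} The vector $\boldsymbol\psi$ is a function of $\mathsf X\beta^*$ and the noise. The component $\xi^\perp$ of $\xi_n$ orthogonal to $\beta^*$ is the corresponding component of $\mathsf X^\top\boldsymbol\psi/n$. So $\|\xi^\perp\|\asymp h$. The optimality condition for $\tilde\beta$ and Lemma \ref{lcurv} then give $\|\tilde\beta-\beta_\delta\|\gtrsim h$.

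For fixed $\beta$ near $\beta_\delta$, the residuals at $\beta$ and $\beta_\delta$ have opposite signs with probability of order $\|\beta-\beta_\delta\|$. Since $nh\gg d\log n$, the vectors $\boldsymbol\psi$ and $\tilde{\boldsymbol\psi}$ have opposite signs in at least $cnh$ coordinates. They have equal signs in at least $n/2$ coordinates. Also $|\tilde\psi_i|\ge\delta\|\tilde\beta\|_1\ge c$. Hence
\[
\sigma^2:=\min_{a\in\R}\|\tilde{\boldsymbol\psi}-a\boldsymbol\psi\|^2\gtrsim nh .
\]
Condition on $\mathsf X\beta^*$, the noise, $\xi_n$ and $\mathsf X\xi^\perp$. This fixes $V$ and $\tilde{\boldsymbol\psi}$. Conditionally, $\mathsf XP_\perp$ is a standard Gaussian matrix from $V^\perp$ to $\boldsymbol\psi^\perp$. So $P_\perp\mathsf X^\top\tilde{\boldsymbol\psi}$ is $\mathcal N(0,\sigma^2I_{d-2})$ on $V^\perp$. Therefore
\begin{equation}\label{low}
n^{-1}\|\mathsf X^\top(\hat{\boldsymbol\psi}-\tilde{\boldsymbol\psi})\|\ge n^{-1}\|P_\perp\mathsf X^\top\tilde{\boldsymbol\psi}\|\gtrsim h^{3/2}.
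\end{equation}

\textbf{Step 3: an upper bound in terms of $\Delta$.} Let $T=\{i:|\tilde\varepsilon_i|\le|X_i^\top(\beta^n-\tilde\beta)|\}$ and $m=|T|$. By the Gaussian operator norm bound and a union bound, $\|\mathsf X\|^2\lesssim n$, and every submatrix formed by $m$ rows has squared norm $O(d+m\log n)$.

The relative deviation inequality gives $|\{i:|\tilde\varepsilon_i|\le x\}|\lesssim nx+d\log n$ for all $x\ge0$. So if $m\ge C'd\log n$, at least half of the indices in $T$ have $|\tilde\varepsilon_i|\ge cm/n$. In that case
\[
m^3/n^2\lesssim\sum_{i\in T}\tilde\varepsilon_i^2\lesssim\Delta^2m\log n .
\]
In all cases, $m\lesssim n\Delta\sqrt{\log n}+d\log n$.

As in \eqref{osc}, $\hat{\boldsymbol\psi}-\tilde{\boldsymbol\psi}$ is the sum of a vector of norm $O(\sqrt n\Delta)$ and a vector supported on $T$ with bounded entries. The left side of \eqref{low} is therefore at most
\[
C\Delta+Cn^{-1}\sqrt{m(d+m\log n)}\lesssim\Delta\log n+h^2\log^{3/2}n .
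\]
Since $h^{1/2}\log^{3/2}n\to0$, we conclude that $\Delta\gtrsim h^{3/2}/\log n$. \qed

\subsection{Proof of Proposition \ref{threshold}}
Let $\check\beta$ minimize \eqref{est} among vectors supported on $\A$. It is almost surely unique for $n>|\A|$. Indeed, along a segment of minimizers, strict convexity of $\ell$ forces every $\phi_i(\beta)+\delta\|\beta\|_1$ to be constant. Then $|X_i^\top u|$ would not depend on $i$ for some $u\ne0$ supported on $\A$, an event of probability zero. By Theorem \ref{vanish}, $\check\beta\to_p\beta^*$.

Evaluate $\omega_i$ and $\psi_i=s_i\omega_i$ at $\check\beta$. The signs $s_i$ are determined, except at zero residuals of the linear model. There are almost surely at most $|\A|$ of those. At them, $s_i\in[-1,1]$ and $\omega_i=\delta\|\check\beta\|_1$.

By the chain rule, $\check\beta$ solves \eqref{est} if and only if some choice of signs satisfying the optimality conditions on $\A$ also satisfies
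\begin{equation}\label{dual}
\max_{j\notin\A}|\Pn[\psi X_j]|\le\delta\,\Pn\omega .
\end{equation}
If the inequality is strict, every solution is supported on $\A$ and hence equals $\check\beta$.

Let $\psi^\circ$ be obtained by setting the undetermined signs to zero. This changes the left side of \eqref{dual} by $O_p(\delta\sqrt{\log(nd)}/n)=o_p(\delta)$. The vector $\psi^\circ$ depends only on the sample of $(X_\A,Y)$. Given that sample, the variables $\Pn[\psi^\circ X_j]$, $j\notin\A$, are i.i.d.\ $\mathcal N(0,\Pn\psi^{\circ2}/n)$. Moreover, $\Pn\psi^{\circ2}\to_p\E L'^2$ and $\Pn\omega\to_p\E|L'|$. So the ratio of the left side of \eqref{dual} to the right side tends to $\eta_c/\eta$ in probability, uniformly over the choices of signs. Both claims follow. \qed

\end{document}
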